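\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,theorem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
{\theorembodyfont{\rmfamily}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ob}{\overline{\omega}}
\newcommand{\ab}{\overline{\alpha}}
\newcommand{\zb}{\bar z}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\clmn}{c_{\lambda\mu}^{\,\nu}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\done}{\hfill$\Box$\medskip}

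\begin{document}
\title{The stable representation ring of a series\\ of Kac-Moody algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kleber and Viswanath attached a stable representation ring $\Lambda^X$ to a series $X_n$ of Kac-Moody algebras, such as $E_n$. They asked for its structure, and whether it determines the series. We answer both questions for connected diagrams. We realize $\Lambda^X$ as a ring of universal characters and give a positive rule for its structure constants. Outside type $A$, the nontrivial irreducible representations satisfy no polynomial relation, and it follows that all the rings $\Lambda^X$ are isomorphic. The structure constants, on the other hand, determine the series. The same method shows that a symmetrizable Kac-Moody algebra with a connected diagram of infinite type is determined by its tensor product multiplicities.
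\end{abstract}

\section{Introduction}

Let $X$ be a connected symmetrizable Dynkin diagram with $d$ nodes, one of which is marked. Joining a string of $n-d$ further nodes to the marked one gives a diagram $X_n$. The series $A_n$ and $E_n$ arise in this way. Kleber and Viswanath \cite{KV} studied the representations of $X_n$ whose highest weights are {\em double headed}, that is, supported near the two ends of the diagram. Under a condition on $X$ called extensibility, they proved that the tensor product multiplicities $\clmn(n)$ are eventually constant. The limits are the structure constants of a commutative algebra $\Lambda^X$, generated by one element $v_\lambda$ for each double headed dominant weight.

In type $A$ this algebra is the tensor square of the ring of symmetric functions. For other series the products $v_\lambda*v_\mu$ are infinite sums. The paper \cite{KV} closes by asking for the structure of $\Lambda^X$, how far it characterizes the series, and whether two different series can have isomorphic rings. We prove the following.
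\begin{enumerate}
\item Each $v_\lambda$ is represented by an explicit series of symmetric functions, which specializes to the irreducible character in every rank where $\lambda$ is defined. This gives a rule without signs for the structure constants (Theorem~\ref{rule}).
\item Unless $X$ is of type $A$, the $v_\lambda$ with $\lambda\ne0$ are algebraically independent (Theorem~\ref{free}). In particular there is no analogue of the Jacobi-Trudi formula, and $\Lambda^X\cong\Lambda^Y$ for all $X$ and $Y$.
\item The structure constants determine the series, with no ordering or grading of the weights given in advance (Theorem~\ref{rigid}). The same is true of a single Kac-Moody algebra of infinite type (Theorem~\ref{single}).
\end{enumerate}

Stabilization was extended to other families of diagrams by Viswanath \cite{Vi} and Webster \cite{We}. Our characters and rule generalize those of Koike \cite{Ko} for $GL_n$, and the way we multiply their generating functions is familiar from the plethystic characters of \cite{FJKW}. The Weyl-Kac formula has been put in forms independent of the length of a string by Cheng, Kwon and Wang \cite{CKW}, and in Deligne categories by Pakharev \cite{Pa} and Motorin \cite{Mo}. The closest result to Theorem~\ref{free} that we know in the literature is the unique factorization theorem of Venkatesh and Viswanath \cite{VV}, which excludes equalities between two monomials in irreducible characters. Our proof studies the poles of a series that has the shape of the Kac-Wakimoto character formula \cite{KW}. For connected compact and reductive groups, reconstruction from tensor product multiplicities is due to McMullen \cite{Mc}, Handelman \cite{Ha}, and Kazhdan, Larsen and Varshavsky \cite{KLV}. We argue differently, and recover the Casimir eigenvalues from an additive form of Vafa's equations \cite{Va}.

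\section{Formulation of the main Theorems}

\subsection{The series and its ring}

We follow the notation of \cite{KV} and \cite{Kac}. The marked node is numbered $d$, the string is numbered $d+1,\dots,n$, and $X_\infty$ is the union of the $X_n$. The determinants of the Cartan matrices of the $X_n$ form an arithmetic progression. Its difference is $\Delta=\det X-\det X_{d-1}$, where $X_{d-1}$ is $X$ without its marked node \cite[\S2.2]{KV}.

{\em Throughout, marked diagrams are connected and symmetrizable, with $\Delta\neq0$.} Every connected extensible diagram qualifies. We say that $X$ is of {\em type $A$} if $X_n=A_n$ for all $n$. Since $\Delta=0$ for the series $B,C,D$, in every other case $X_n$ is of infinite type for large $n$.

Let $\cH_1$ be the free abelian group on $\omega_1,\omega_2,\dots$. The coefficient $\xi(i)$ of $\omega_i$ in $\xi$ is its {\em label} at $i$, and $\ell(\xi)$ is the last $i$ with $\xi(i)\ne0$ (with $\ell(0)=0$). Let $\cH_2=\cH_1\times\cH_1$, with basis $\ob_1,\ob_2,\dots$ in the second factor. A superscript $+$ denotes the elements with nonnegative labels. We write $\lambda\in\cH_2^+$ as $(x,\eta)$, where $x\in\cH_1^+$ and the partition $\eta$ stands for $\sum_j(\eta_j-\eta_{j+1})\ob_j$. Put $\ell(\lambda)=\max(d,\ell(x))+\ell(\eta)$. For $n\ge\ell(\lambda)$, reading $\ob_j$ as the fundamental weight at node $n+1-j$ gives a dominant weight $\lambda^{(n)}$ of $\g(X_n)$.

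Let $\clmn(n)$ be the multiplicity of $L(\nu^{(n)})$ in $L(\lambda^{(n)})\otimes L(\mu^{(n)})$, and let $\clmn$ be its eventual value, whose existence we shall reprove. The algebra $\Lambda^X$ is spanned, inside the space of formal series in the $v_\lambda$, by the finite products of the $v_\lambda$ under $v_\lambda*v_\mu=\sum_\nu\clmn v_\nu$.

\subsection{Coordinates}

If $(a_{ij})$ is the Cartan matrix of $X_\infty$, the simple roots are $\alpha_j=\sum_ia_{ij}\omega_i\in\cH_1$. Put
$$\eps_i=\omega_{d+i}-\omega_{d+i-1}\ \ (i\ge1),\qquad \kappa=\alpha_d+\eps_1,\qquad \Gamma=\Z\omega_1\oplus\dots\oplus\Z\omega_d .$$
Then $\cH_1=\Gamma\oplus\bigoplus_i\Z\eps_i$ and $\alpha_{d+i}=\eps_i-\eps_{i+1}$. The elements $\alpha_1,\dots,\alpha_{d-1},\kappa$ lie in $\Gamma$ and have determinant $\Delta$. So they generate a free monoid $\Gamma^+$, and $\eps_1$ together with the simple roots is a basis of $\cH_1\otimes\Q$.

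Choose $d_i>0$ with $d_ia_{ij}=d_ja_{ji}$ and $d_i=1$ for $i\geq d$. Define a symmetric form and two linear functions by
$$(\alpha_i,\xi)=d_i\,\xi(i),\quad(\eps_1,\eps_1)=1;\qquad \rho(\alpha_i)=d_i,\quad\rho(\eps_1)=-1;$$
$$\deg\alpha_i=0,\quad\deg\eps_1=1.$$
The form is invariant under the Weyl group $W$ of $X_\infty$. The $\eps_i$ are orthonormal and orthogonal to $\Gamma$, and the form is nondegenerate on $\Gamma$. The dot action is $s_i\cdot\xi=\xi-(\xi(i)+1)\alpha_i$. For $\xi=\gamma+\sum\zeta_i\eps_i$ with $\gamma\in\Gamma$, the dot action of $S_\infty=\langle s_{d+1},s_{d+2},\dots\rangle$ fixes $\gamma$ and permutes the numbers $\zeta_i-i$. We call $\gamma$ the {\em $\Gamma$-component} of $\xi$. The $\Gamma$-component of $(x,\eta)$ is that of $x$.

Given $n\ge d$, we always write $m=n-d+1$. Let $W_n$ be the Weyl group of $X_n$, and let
$$P_n=\Gamma\oplus\Z\eps_1\oplus\dots\oplus\Z\eps_m=\Z\omega_1\oplus\dots\oplus\Z\omega_{n+1}.$$
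Call $\xi$ {\em $n$-dominant} if $\xi(i)\ge0$ for $i\le n$. For such $\xi\in P_n$, let $L_n(\xi)$ be the irreducible highest weight module of $\g(X_n)$ with these labels, graded by $P_n$ with its highest weight vector in degree $\xi$. With $A_n(\xi)=\sum_{w\in W_n}\sgn(w)e^{w\cdot\xi}$, the Weyl-Kac formulas \cite[\S10.4]{Kac} read
\begin{equation}\label{wk}
\ch L_n(\xi)=\frac{A_n(\xi)}{A_n(0)},\qquad A_n(0)=\prod_{\beta>0}(1-e^{-\beta})^{\operatorname{mult}\beta}.
\end{equation}
The only $n$-dominant exponent in $A_n(\xi)$ is $\xi$. For $\lambda=(x,\eta)$, we lift $\lambda^{(n)}$ to
$$\lambda^{[n]}=x-\sum_j\eta_j\,\eps_{m+1-j}\in P_n .$$
Its degree $\deg x-|\eta|$ is independent of $n$, and we call it $\deg\lambda$.

\subsection{The theorems}

Fix $k\geq1$ and write $P_{n+2k}=P_n\oplus\Z^k\oplus\Z^k$ using the $\eps_i$. Deleting the nodes $n+1$ and $n+k+1$ from $X_{n+2k}$ leaves $X_n\sqcup A_{k-1}\sqcup A_{k-1}$. Let $\mathfrak l\subset\g(X_{n+2k})$ be the corresponding subalgebra, and define the $\mathfrak l$-module
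$$\mathfrak k=\bigoplus\Big\{\g(X_{n+2k})_{-\beta}\ :\ \beta=\sum b_i\alpha_i,\ \ b_{n+1}>b_{n+k+1}>0\Big\}.$$
For $x\in\cH_1^+\cap P_n$, the module $L_{n+k}(x)$ restricts to $X_n\sqcup A_{k-1}$ and is graded by $P_n\oplus\Z^k$. It becomes an $\mathfrak l$-module $L(x)_1$ or $L(x)_2$, according to which copy of $A_{k-1}$ and $\Z^k$ we use. For $x,x',x''\in\cH_1^+\cap P_n$ and partitions $\sigma,\sigma'$ with at most $k$ parts, let $M_{xx'}^{x''}(\sigma,\sigma')$ be the multiplicity of the irreducible $\mathfrak l$-module of highest weight $(x'',\sigma,\sigma')$ in
\begin{equation}\label{module}
L(x)_2\otimes L(x')_1\otimes S(\mathfrak k),
\end{equation}
where $S$ is the symmetric algebra. We write $LR$ for the Littlewood-Richardson coefficients.

\begin{theorem}\label{rule}
The numbers $M_{xx'}^{x''}(\sigma,\sigma')$ do not depend on $n$ or $k$. For $\lambda=(x,\eta)$, $\mu=(x',\eta')$ and $\nu=(x'',\eta'')$,
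\begin{equation}\label{ruleeq}
\clmn=\sum_{\sigma,\sigma',\tau,\tau'}M_{xx'}^{x''}(\sigma,\sigma')\,LR_{\sigma\tau}^{\,\eta}\,LR_{\sigma'\tau'}^{\,\eta'}\,LR_{\tau\tau'}^{\,\eta''}.
\end{equation}
\end{theorem}

The rule accounts completely for the tail ends of the weights. The numbers $M$ include the ordinary multiplicities of every $X_n$, and we do not claim a closed formula for them.

\begin{example}
In type $A$ we have $\mathfrak k=0$. For the series $E_n$, numbered as in \cite{KV}, the rule gives
$$v_{\ob_1}*v_{\ob_1}=v_{2\ob_1}+v_{\ob_2}+\sum_xM_x\,v_{(x,\emptyset)}.$$
Here $M_x$ is the multiplicity of $L_n(x)$ in the span of the root spaces $\g(E_{n+2})_{-\beta}$ with $(b_{n+1},b_{n+2})=(2,1)$. The highest root of the subdiagram $D_{n+1}$ contributes $x=\omega_1$, the term found in \cite[Example 2.7]{KV}.
\end{example}

\begin{theorem}\label{free}
If $X$ is not of type $A$, then $\Lambda^X$ is the polynomial algebra freely generated by the $v_\lambda$ with $\lambda\neq0$.
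\end{theorem}

\begin{corollary}
All the algebras $\Lambda^X$ are isomorphic. If $X$ and $Y$ are extensible and not of type $A$, the isomorphism can be chosen to preserve the gradings by the number of boxes functions of \cite{KV}.
\end{corollary}

\pf The algebra $\Lambda^A$ is also a polynomial algebra on countably many generators \cite[\S5.3]{KV}. For extensible $X$ we have $|\ob_1|_X=-\Delta$, while for large $i$ the integer $|\omega_i|_X=\det X_{i-1}$ is prime to $\Delta$ and has the sign of $\Delta$ \cite[\S3]{KV}. So there are countably infinitely many generators in each integer degree. \done

\begin{theorem}\label{rigid}
Let $\varphi:\cH_2^+\to\cH_2^+$ be a bijection that carries the structure constants of $\Lambda^X$ to those of $\Lambda^Y$. Then $X_n\cong Y_n$ for all large $n$. Unless both series are of type $A$, we have $\varphi(x,\eta)=(\varphi_0x,\eta)$ for an isomorphism $\varphi_0:X_\infty\to Y_\infty$.
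\end{theorem}

\begin{theorem}\label{single}
Let $\g$ and $\g'$ be symmetrizable Kac-Moody algebras with connected diagrams of infinite type. Any bijection between their dominant integral weights that preserves tensor product multiplicities is additive and induces an isomorphism of their Dynkin diagrams.
\end{theorem}

\section{Universal characters and the proof of the rule}

\subsection{The characters $\chi_\lambda$}

We use plethystic notation for symmetric functions, and write $\Omega[uz]=\sum_\eta s_\eta[u]s_\eta[z]$ for the Cauchy kernel \cite[Chapter I]{Mac}. Let $z$ and $\zb$ be independent alphabets. Let $\mathcal A$ be the ring of series $\sum_{\gamma\in\Gamma}e^\gamma f_\gamma$, where each $f_\gamma$ is a symmetric function in $z$ and in $\zb$, and the support lies in finitely many sets $\gamma_0-\Gamma^+$. Put $z_i=e^{\eps_i}$. The substitution
$$z=z_1+\dots+z_m,\qquad\zb=z_1^{-1}+\dots+z_m^{-1}$$
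is a ring homomorphism $f\mapsto f^{(n)}$. If $f\ne0$, then $f^{(n)}\ne0$ for all large $n$, because the power sums $p_{\pm1},\dots,p_{\pm k}$ in $m\geq 2k$ variables are algebraically independent.

For $x\in\cH_1^+$, each coset $S_\infty w$ has one element such that $w\cdot x=\gamma+\sum\pi_i\eps_i$ with $\pi$ a partition. Summing over these elements, define
$$N_x=\sum_w\sgn(w)\,e^\gamma s_\pi[z],\qquad D=N_0 .$$
Since $|\pi|=\deg x-\deg\gamma$, each $\gamma$ occurs finitely often. So $N_x\in\mathcal A$, and $D$ is invertible because its leading term is $1$. Suppose $x\in P_n$. The difference $x-w\cdot x$ involves every simple root that occurs in a reduced word for $w$, so $\ell(\pi)\le m$ exactly when $w\in W_n$. Weyl's formula for $s_\pi$ therefore gives
\begin{equation}\label{head}
R_m\,N_x^{(n)}=A_n(x),\qquad\text{where } R_m=\prod_{i<j\le m}(1-z_j/z_i).
\end{equation}

\begin{definition}
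For $\lambda=(x,\eta)$, define $\cN_\lambda$ and the {\em universal character} $\chi_\lambda$ in $\mathcal A$ by
\begin{equation}\label{gen}
\sum_\eta\cN_{(x,\eta)}\,s_\eta[u]=\Omega[u\zb]\,N_x[z-u],\qquad\chi_\lambda=\cN_\lambda/D .
\end{equation}
\end{definition}

\begin{proposition}\label{exact}
If $n\ge\ell(\lambda)$, then $R_m\,\cN_\lambda^{(n)}=A_n(\lambda^{[n]})$. Hence $\chi_\lambda^{(n)}=\ch L_n(\lambda^{[n]})$.
\end{proposition}

\pf Take $k\ge\eta_1$ and substitute $u=-(z_{m+1}+\dots+z_{m+k})$ in \eqref{gen}. Then $s_\eta[u]$ becomes $(-1)^{|\eta|}s_{\eta^t}(z_{m+1},\dots,z_{m+k})$, where $\eta^t$ is the conjugate partition, and $\Omega[u\zb]$ becomes $\prod_{i\le m<j}(1-z_j/z_i)$. Multiply by the remaining factors of $R_{m+k}$ and use \eqref{head} in rank $n+k$. We find that $(-1)^{|\eta|}R_m\cN_\lambda^{(n)}$ is the coefficient of $\prod_jz_{m+j}^{\eta^t_j}$ in $A_{n+k}(x)$. As $W_n$ fixes the $\eps_{m+j}$, this coefficient is $\sum\sgn(w)A_n(\xi)$, summed over those $w\in W_{n+k}$ for which
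$$w\cdot x=\xi+\sum_j\eta^t_j\,\eps_{m+j},\qquad\xi\in P_n\text{ being $n$-dominant}.$$
We show that there is exactly one such $w$.

Write $w\cdot x=\gamma+\sum\zeta_i\eps_i$, and put $b_i=\zeta_i-i$ and $r=\ell(\eta)$. The $b_i$ are distinct, since $W$ acts freely on the dot orbit of $x$. Also $b_1>\dots>b_m$. By \cite[I.1.7]{Mac}, the $b_i$ with $i>m$ are all the integers $\le r-m-1$ except
\begin{equation}\label{holes}
j-1-\eta_j-m\qquad(1\le j\le r).
\end{equation}
So at most $r$ of $b_1,\dots,b_m$ are $\le r-m-1$. Since $m>r$, the number $b_1$ is the largest of all the $b_i$. Sorting the $b_i$ into decreasing order thus leaves $\zeta_1$ unchanged, and with it the labels at the nodes $\le d$. The sorted weight is dominant, so it is $x$, and $w\in S_\infty$.

Now $x=\gamma+\sum\pi_i\eps_i$ with $\ell(\pi)\le m-r$. So the $b_i$ consist of the numbers $\pi_i-i$ with $i\le m-r$ and all integers $\le r-m-1$. This forces $b_{m+1-j}$ to be the $j$th number in \eqref{holes}, and $\xi=\lambda^{[n]}$. This arrangement does come from a permutation of $1,\dots,m+k$, and it has $|\eta|$ inversions. \done

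Call a series $\sum a_\nu v_\nu$ {\em locally finite} if the $\Gamma$-components of its terms lie in finitely many sets $\gamma_0-\Gamma^+$, and each is shared by only finitely many terms. Then $f=\sum a_\nu\chi_\nu$ is an element of $\mathcal A$.

\begin{lemma}\label{coeff}
Let $f$ be as above and fix $\gamma\in\Gamma$. For all large $n$, the terms of $A_n(0)f^{(n)}$ whose exponents are $n$-dominant with $\Gamma$-component $\gamma$ are the $a_\nu e^{\nu^{[n]}}$, for $\nu$ with $\Gamma$-component $\gamma$. In particular, $f$ determines the $a_\nu$.
\end{lemma}

\pf We have $A_n(0)f^{(n)}=\sum a_\nu R_m\cN_\nu^{(n)}$. Only the $\nu$ with $\Gamma$-component in $\gamma+\Gamma^+$ can contribute, and finitely many of them have $a_\nu\neq0$. Apply Proposition~\ref{exact} to these. \done

\subsection{Proof of Theorem~\ref{rule}}

Write $\chi_x=N_x/D$. With two more alphabets $u,u'$, consider
$$F=\chi_x[z+u']\;\chi_{x'}[z+u]\;\frac{D[z+u]\,D[z+u']}{D[z]\,D[z+u+u']}.$$
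Specialize $z,u,u'$ to consecutive blocks of $m,k,k$ variables $z_i$. By \eqref{wk} and \eqref{head}, $1/D[z+u+u']$ becomes $\prod(1-e^{-\beta})^{-\operatorname{mult}\beta}$, over the positive roots $\beta$ of $X_{n+2k}$ other than the $\eps_i-\eps_j$. There is no cancellation in this product, so each of these $e^{-\beta}$ has nonnegative exponents in all the $z_i$. Setting $u=0$ or $u'=0$ deletes the factors that involve that block. Hence the fraction in $F$ retains exactly the factors that involve both blocks. The degrees of $e^{-\beta}$ in the two blocks are $b_{n+1}-b_{n+k+1}$ and $b_{n+k+1}$, and they are never both positive for $\beta=\eps_i-\eps_j$. So the fraction is $\ch S(\mathfrak k)$, and $F$ specializes to the character of \eqref{module}.

In each bidegree, that module is integrable and in category $\mathcal O$. It is therefore completely reducible \cite[\S10.7]{Kac}. Its weights have nonnegative $\eps$-coordinates, so its highest weights have the form $(x'',\sigma,\sigma')$ with $x''\in\cH_1^+$ and $\sigma,\sigma'$ partitions. For $x''=\gamma+\sum\pi_i\eps_i$, it follows that $M_{xx'}^{x''}(\sigma,\sigma')$ is the coefficient of $e^\gamma s_\pi[z]s_\sigma[u]s_{\sigma'}[u']$ in $DF$. This does not depend on $n$ or $k$. Letting them grow, we obtain
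$$\frac{N_x[z+u']\,N_{x'}[z+u]}{D[z+u+u']}=\sum_{x'',\sigma,\sigma'}M_{xx'}^{x''}(\sigma,\sigma')\,s_\sigma[u]\,s_{\sigma'}[u']\,N_{x''}[z].$$
Replace $z$ by $z-u-u'$ and multiply by $\Omega[(u+u')\zb]/D[z]$. By \eqref{gen}, the result is
$$\sum_{\eta,\eta'}\chi_{(x,\eta)}\chi_{(x',\eta')}\,s_\eta[u]s_{\eta'}[u']
=\sum M_{xx'}^{x''}(\sigma,\sigma')\,s_\sigma[u]s_{\sigma'}[u']\,s_{\eta''}[u+u']\,\chi_{(x'',\eta'')}.$$
Thus $\chi_\lambda\chi_\mu=\sum a_\nu\chi_\nu$, a locally finite sum in which $a_\nu$ is the right side of \eqref{ruleeq}. By Proposition~\ref{exact} and Lemma~\ref{coeff}, $a_\nu$ is the multiplicity of $L_n(\nu^{[n]})$ in $L_n(\lambda^{[n]})\otimes L_n(\mu^{[n]})$ for large $n$.

Finally, a constituent with the labels of $\nu^{(n)}$ has highest weight $\nu^{[n]}+j\omega_{n+1}$ for some $j\in\Z$. Comparing degrees gives
$$j(\deg\omega_d+m)=\deg\lambda+\deg\mu-\deg\nu .$$
For large $n$ this forces $j=0$. Hence $\clmn(n)=a_\nu$ for large $n$. \done

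The proof, together with Lemma~\ref{coeff}, gives:

\begin{corollary}\label{embed}
The map $v_\lambda\mapsto\chi_\lambda$ identifies $\Lambda^X$ with the subalgebra of $\mathcal A$ generated by the $\chi_\lambda$.
\end{corollary}

\section{Algebraic independence}

In this section $X$ is not of type $A$. We take $n\ge3$ so large that $X_n$ is of infinite type and $\det X_n\ne0$.

\subsection{Real roots}

Let $U$ be the complex span of $\alpha_1,\dots,\alpha_n$, and let $\Sigma=W_n\alpha_n$.

\begin{lemma}\label{dense}
The set $\Sigma$ is not contained in a finite union of proper subspaces of $U$. The integers $(\alpha,\alpha_{n+1})$, for $\alpha\in\Sigma$, are unbounded.
\end{lemma}

\pf The form on $U$ is nondegenerate and $X_n$ is connected, so the infinite group $W_n$ acts faithfully and irreducibly on $U$. We claim that every subgroup $W'$ of finite index acts irreducibly. We may assume that $W'$ is normal. By Clifford's theorem, $U$ is a sum of irreducible $W'$-modules. If one of them, $U'$, has dimension at least $2$, then $sU'\cap U'\ne0$ for every reflection $s$. So $sU'=U'$ for all $s$, and $U'=U$.

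Otherwise $U$ is a sum of eigenspaces $U_\psi$ of $W'$, which $W_n$ permutes. As $W'$ is infinite, some $\psi$ has $\psi^2\ne1$, and then $U_\psi$ is isotropic. Suppose a reflection $s$ moves $U_\psi$. Then $U_\psi$ is a line $\C a$. The vector $a-sa$ is a nonzero multiple of a real root, so $(a,sa)\ne0$ and $sU_\psi=U_{\psi^{-1}}$. The same applies to $\psi^{-1}$. Some reflection does move $U_\psi$, so $U_\psi+U_{\psi^{-1}}$ is a $W_n$-stable plane. This contradicts $n\ge3$ and proves the claim.

Let $Z$ be an irreducible component of the Zariski closure of $\Sigma$. Its stabilizer has finite index, so $Z$ spans $U$. This gives the first statement. If the nonzero linear form $(\,\cdot\,,\alpha_{n+1})$ took finitely many values on $\Sigma$, it would be constant on $Z$. It would then be fixed by the stabilizer of $Z$, contrary to the claim. \done

\subsection{A meromorphic deformation}

Regard $e^\xi$ as the function $h\mapsto e^{(\xi,h)}$ on $P_n\otimes\C$. Let $\cT_n$ be the set of $h$ whose real part lies in the interior of the Tits cone of $W_n$. This set is convex and $W_n$-stable, and orthogonal projection maps $\cT_{n+1}$ into $\cT_n$ \cite[Proposition 3.12]{Kac}. For $n$-dominant $\xi$, the series $A_n(\xi)$ converges absolutely on $\cT_n$ \cite[Proposition 10.6]{Kac}. By convexity of the exponential, the convergence is locally uniform.

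Put $\eps=\eps_{m+1}$, so that $P_{n+1}=P_n\oplus\Z\eps$ is an orthogonal sum. The weight $-\eps$ is $(n+1)$-dominant, and its stabilizer in $W_{n+1}$ is $W_n$. Let $\lambda=(x,\eta)$ with $\ell(\lambda)\le n$ and $r=\ell(\eta)$. We write $A_\lambda=A_n(\lambda^{[n]})$ and define
\begin{equation}\label{G}
G_\lambda=\sum_{t\ge-r}q^t\,A_{n+1}(\lambda^{[n]}-t\eps).
\end{equation}

\begin{lemma}\label{deform}
Every homogeneous polynomial relation among the $\cN_\lambda$ with $\ell(\lambda)\le n$ also holds among the $G_\lambda$.
\end{lemma}

\pf For $t\in\Z$, let $s_{(t,\eta)}$ be the Jacobi-Trudi determinant of the sequence $(t,\eta_1,\dots,\eta_r)$. It is $0$ or $\pm s_\theta$, where $\theta$ has at most $r+1$ parts. Define $\cN_{(x,(t,\eta))}$ to be $0$ or $\pm\cN_{(x,\theta)}$ accordingly. Bernstein's formula \cite[I.5, Example 29]{Mac} says that
$$\sum_tq^ts_{(t,\eta)}[u]=\Omega[qu]\,s_\eta[u-q^{-1}].$$
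Pair both sides with \eqref{gen}, using the Hall inner product in $u$. The adjoint of $f\mapsto\Omega[qu]f[u-q^{-1}]$ is $f\mapsto\Omega[-q^{-1}u]f[u+q]$, so we get
\begin{equation}\label{bern}
\sum_tq^t\,\cN_{(x,(t,\eta))}=\Omega[q\zb]\;\cN_\lambda[z-q,\ \zb-q^{-1}].
\end{equation}
The determinant $s_{(t,\eta)}$ vanishes for $t<-r$. For $t\ge-r$, its straightening law is the dot action of the symmetric group on the last $r+1$ coordinates of $\lambda^{[n]}-t\eps$. By Proposition~\ref{exact}, the left side of \eqref{bern} therefore specializes in rank $n+1$ to $G_\lambda/R_{m+1}$. The right side is the image of $\cN_\lambda$ under a ring homomorphism, times a factor independent of $\lambda$. \done

The determinant $s_{(-r,\eta)}$ is nonzero, so $\lambda^{[n]}+r\eps$ is dot conjugate to an $(n+1)$-dominant weight. Thus the term $t=-r$ of \eqref{G} converges absolutely on $\cT_{n+1}$. Moreover, on a compact subset of $\cT_{n+1}$ the functions $e^{-v}$ tend to zero uniformly as $v$ runs through $W_{n+1}\eps$. Indeed, this is clear at a point of an open chamber, and the real parts of a compact subset lie in the convex hull of finitely many such points. We may therefore sum over $t$ when $q$ is small:
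\begin{equation}\label{poles}
G_\lambda(h,q)=\sum_{w\in W_{n+1}/W_n}\sgn(w)\,e^{(w\cdot0,h)}\,\frac{(qe^{-(w\eps,h)})^{-r}}{1-qe^{-(w\eps,h)}}\;A_\lambda(w^{-1}h).
\end{equation}
This defines a meromorphic function on the connected manifold $\cT_{n+1}\times\C^*$, and the relations of Lemma~\ref{deform} hold for these functions. Here $A_\lambda(h)$ depends only on the projection of $h$ to $\cT_n$.

We now look at points where two of the poles in \eqref{poles} meet.

\begin{proposition}\label{tangent}
Let $\Phi(\cN_{\lambda_1},\dots,\cN_{\lambda_N})=0$, where $\Phi$ is a homogeneous polynomial and $\ell(\lambda_j)\le n$. Write $\Phi_j$ for its partial derivatives, and $A=(A_{\lambda_1},\dots,A_{\lambda_N})$. Then for all $p\in\cT_n$, $\alpha\in\Sigma$ and $t\in\mathbb R$,
\begin{equation}\label{tan}
\sum_j\Phi_j(A(p))\,A_{\lambda_j}(p+it\alpha)=0 .
\end{equation}
\end{proposition}

\pf Choose $\theta\in W_n\alpha_{n+1}$ with $a=(\alpha,\theta)\ne0$. Note that $(\theta,\eps)=-1$. The vector $\alpha^*=s_\theta\alpha=\alpha-a\theta$ is a real root of $X_{n+1}$ of norm $2$, with $(\alpha^*,\eps)=a$. Let $w$ be the reflection in $\alpha^*$, so that $w\eps=\eps-a\alpha^*$. For $k\in\Z$, put
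$$H=\{h\in\cT_{n+1}:(\alpha^*,h)=2\pi ik/a\}.$$
This set is nonempty, because the mirror of $w$ meets the interior of the Tits cone. On $H$ we have $e^{w\eps}=e^\eps$. The line $\eps+\C\alpha^*$ contains only two vectors of norm $1$. So for $h$ in a dense subset of $H$, exactly two denominators in \eqref{poles} vanish at $q=e^{(\eps,h)}$, namely
$$y_1=1-qe^{-\eps},\qquad y_2=1-qe^{-w\eps}.$$
Their differentials are independent. Approach such a point along a curve on which $y_1/y_2$ is a nonzero constant. Then $y_1G_{\lambda_j}$ tends to $A_{\lambda_j}(h)+cA_{\lambda_j}(wh)$, where $c$ is independent of $j$ and can be given any nonzero value. By Lemma~\ref{deform} and continuity, $\Phi(A(h)+cA(wh))=0$ for all $c\in\C$ and $h\in H$. Differentiating at $c=0$ gives
$$\sum_j\Phi_j(A(h))\,A_{\lambda_j}(wh)=0 .$$

On $H$ we have $wh=h-(2\pi ik/a)\alpha+2\pi ik\theta$. Translation by $2\pi ik\theta$ does not change $A$, since $(\xi,\theta)\in\Z$ for every weight $\xi$. As $a\ne0$, the projection of $H$ is open in $\cT_n$. By analytic continuation, \eqref{tan} holds for all $p\in\cT_n$ and all $t\in(2\pi/a)\Z$. By Lemma~\ref{dense} we can choose $\theta$ so that $|a|$ is arbitrarily large. Hence \eqref{tan} holds for all real $t$. \done

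\subsection{Proof of Theorem~\ref{free}}

By Corollary~\ref{embed}, a relation among the $v_\lambda$ with $\lambda\ne0$ gives a homogeneous relation among the $\cN_\lambda$, including $\cN_0=D$. Suppose $\Phi(\cN_{\lambda_1},\dots,\cN_{\lambda_N})=0$ is a nontrivial homogeneous relation of least degree, with distinct $\lambda_j$. Then some partial derivative, say $\Phi_1(\cN_{\lambda_1},\dots,\cN_{\lambda_N})$, is nonzero in $\mathcal A$. Choose $n$ so large that its specialization is nonzero and the $\lambda_j^{(n)}$ are defined and distinct. By Proposition~\ref{exact}, there is $p\in\cT_n$ with $\Phi_1(A(p))\ne0$.

Write $\sum_j\Phi_j(A(p))A_{\lambda_j}=\sum_\xi c_\xi e^\xi$, and put $\xi_0=\lambda_1^{[n]}$. Then $c_{\xi_0}=\Phi_1(A(p))$. Every other exponent $\xi$ differs from $\xi_0$ in some label on $X_n$, so $\xi-\xi_0$ is not orthogonal to $U$. Taking a Fourier coefficient in $t$ of \eqref{tan} gives
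$$\sum_{\xi\,:\,(\xi-\xi_0,\alpha)=0}c_\xi\,e^{(\xi,p)}=0\qquad(\alpha\in\Sigma).$$
By Lemma~\ref{dense}, we can choose $\alpha$ so that this sum omits any given finite set of exponents other than $\xi_0$. The full series converges absolutely, so $c_{\xi_0}=0$. This is a contradiction. \done

\section{Recovering the diagram}

\subsection{Functions of Casimir type}

\begin{definition}
A function $f:\cH_2^+\to\Q$ is of {\em Casimir type} if, for all $\lambda_1,\lambda_2,\lambda_3,\nu$,
\begin{equation}\label{vafa}
\sum_{(ij|k)}\ \sum_\mu c_{\lambda_i\lambda_j}^{\,\mu}\,c_{\mu\lambda_k}^{\,\nu}\,f(\mu)
=c_{\lambda_1\lambda_2\lambda_3}^{\,\nu}\big(f(\nu)+f(\lambda_1)+f(\lambda_2)+f(\lambda_3)\big).
\end{equation}
Here $(ij|k)$ runs over $(12|3),(13|2),(23|1)$, and $c_{\lambda_1\lambda_2\lambda_3}^{\,\nu}$ is the coefficient of $v_\nu$ in the triple product.
\end{definition}

The sums are finite by local finiteness. The definition refers only to the structure constants. The functions $\deg$ and $\deg^2$ are of Casimir type, since $\deg$ is a grading.

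For $\lambda=(x,\eta)$ and $\xi=\lambda^{[n]}$, the Casimir operator \cite[\S2.5]{Kac} acts on $L_n(\xi)$ by
$$(\xi,\xi)+2\rho(\xi)=C(\lambda)+2m\,T(\lambda),$$
where
$$C(\lambda)=(x,x)+2\rho(x)+\sum_j\eta_j(\eta_j+2-2j),\qquad T(\lambda)=|\eta| .$$
On a triple tensor product, the Casimir operators of the three pairs of factors add up to the Casimir operator of the whole product plus those of the three single factors. Take traces on the highest weight vectors of weight $\nu^{[n]}$. Only finitely many $\Gamma$-components are involved, so by Lemma~\ref{coeff} we obtain the given instance of \eqref{vafa} for $C+2mT$, for all large $m$. Hence $C$ and $T$ are of Casimir type.

If $\xi$ and $\xi-\beta$ are $n$-dominant and $\beta\ne0$ is a sum of simple roots of $X_n$, their Casimir eigenvalues differ by
\begin{equation}\label{drop}
(\beta,2\xi-\beta)+2\rho(\beta)\ \ge\ 2\rho(\beta)\ >\ 0 .
\end{equation}
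Letting $n$ grow, we obtain:

\begin{lemma}\label{top}
Among the constituents of $v_\lambda*v_\mu$, the pair $(T,C)$ attains its lexicographic maximum at $\lambda+\mu$ and nowhere else.
\end{lemma}

By the {\em simple roots} of $\cH_2$ we mean the $\alpha_i$ and the $\ab_j=2\ob_j-\ob_{j-1}-\ob_{j+1}$, where $\ob_0=0$. They are linearly independent, and their diagram is $X_\infty\sqcup A_\infty$.

\begin{proposition}\label{classify}
The functions of Casimir type are spanned by $C$, $T$, $\deg$ and $\deg^2$.
\end{proposition}

\pf The multiplicity of $L(\sum\lambda_i-\beta)$ in $\bigotimes L(\lambda_i)$ can be computed in any subdiagram containing the support of $\beta$. In each instance of \eqref{vafa} below, such a subdiagram is of type $A$.

{\em Step 1.} Take $\nu=\lambda_1+\lambda_2+\lambda_3$. Then \eqref{vafa} says that $B(\lambda,\mu)=f(\lambda+\mu)-f(\lambda)-f(\mu)$ is biadditive. So $f(\lambda)=\frac12B(\lambda,\lambda)+l(\lambda)$ with $l$ additive, and this formula extends $f$ to $\cH_2$.

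{\em Step 2.} Let $\alpha$ be a simple root, $\omega$ its fundamental weight, and $t_\alpha=B(\omega,\alpha)$. Let $\mu$ have label $0$ at $\alpha$. Apply \eqref{vafa} to $(\omega,\omega,\mu)$ and $\nu=2\omega+\mu-\alpha$. The multiplicity is $1$, and the intermediate weights are $2\omega-\alpha$, $\omega+\mu$, $\omega+\mu$. Subtracting the equation of Step~1 gives $B(\mu,\alpha)=0$. Hence $B(\lambda,\alpha)$ is $t_\alpha$ times the label of $\lambda$ at $\alpha$, for every $\lambda$.

Next take $(\omega,\omega,\omega)$ and $\nu=3\omega-\alpha$. The multiplicity is $2$, and each pair has the intermediate weights $2\omega$ and $2\omega-\alpha$. We get
$$3\big(f(2\omega-\alpha)-f(2\omega)\big)=2\big(f(3\omega-\alpha)-f(3\omega)\big).$$
Since $f(k\omega-\alpha)-f(k\omega)=(1-k)t_\alpha-l(\alpha)$, this gives $l(\alpha)=t_\alpha$. By the symmetry of $B$, the $t_\alpha$ symmetrize the Cartan matrix. So on each connected component of the diagram they are determined up to a common factor.

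{\em Step 3.} Fix $i>d$, and let $V$ be the vector representation, with highest weight $\omega_i$, of the subdiagram on the nodes $i,\dots,n$. Apply \eqref{vafa} to $(\ob_1,\ob_1,2\omega_i)$ and $\nu=2\omega_{i-1}$. This corresponds to the single invariant in $V^*\otimes V^*\otimes S^2V$, and gives
\begin{equation}\label{tie}
f(2\ob_1)+2f(\omega_{i-1}+\omega_i)=f(2\omega_{i-1})+2f(\ob_1)+f(2\omega_i).
\end{equation}
Using $\bigwedge^2V$ instead gives the same equation with $2\ob_1-\ab_1$ and $2\omega_i-\alpha_i$ in place of $2\ob_1$ and $2\omega_i$. The difference of the two says that $t_{\ab_1}=t_{\alpha_i}$. After subtracting a multiple of $C$ from $f$, we may therefore assume that all $t_\alpha$ vanish. Then $f$ factors through the quotient of $\cH_2\otimes\Q$ by the simple roots. This quotient has coordinates $\deg$ and $T$. So $f$ is a combination of $\deg$, $\deg^2$, $T$, $T\deg$ and $T^2$.

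{\em Step 4.} Choose $j<i$ with $\deg\omega_j\ne0$, as we may when $i$ is large. Apply \eqref{vafa} to $(\omega_i,\ob_1,\omega_j)$ and $\nu=\omega_{i-1}+\omega_j$, corresponding to the invariant in $V\otimes V^*$. As in Step~2 we get $B(\omega_j,\beta)=0$, where $\beta=\omega_i+\ob_1-\omega_{i-1}$. Since $\deg\beta=0$, $T(\beta)=1$ and $T(\omega_j)=0$, the coefficient of $T\deg$ is zero. Finally, $T^2$ does not satisfy \eqref{tie}, so its coefficient is zero too. \done

\subsection{Proof of Theorem~\ref{rigid}}

If both series are of type $A$ there is nothing to prove, so we may assume that $X$ is not. Let $T'$ and $C'$ be the functions $T$ and $C$ of $Y$, composed with $\varphi$. They are of Casimir type for $X$. By Proposition~\ref{classify}, modulo functions of $\deg$,
$$T'\equiv c_1C+r_1T,\qquad C'\equiv c_2C+r_2T .$$
Recall that $\deg$ is constant on the constituents of any product.

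Consider $v_{\omega_1}*v_{\omega_1}$ in $\Lambda^X$. Its constituents have $T=0$, and by Theorem~\ref{free} there are infinitely many. By local finiteness and \eqref{drop}, $C$ is unbounded below on them. But $T'$ is nonnegative, so by Lemma~\ref{top} it is bounded on the constituents of any product. Hence $c_1=0$.

For large $i$, the product $v_{\omega_i}*v_{\ob_1}$ in $\Lambda^Y$ has constituents with different values of $T$. So $r_1\ne0$. The weights $\omega_{d+j}+j\ob_1$ of $X$ all have the same degree, and have $T=j$. Since $T'\ge0$, we get $r_1>0$.

Thus $T'$ is constant on the constituents of $v_{\omega_1}*v_{\omega_1}$. By Lemma~\ref{top} for $Y$, the function $C'$ has a strict maximum on them. So $c_2>0$.

It follows that $(T,C)$ and $(T',C')$ induce the same lexicographic order on the constituents of each product. By Lemma~\ref{top}, $\varphi(\lambda+\mu)=\varphi(\lambda)+\varphi(\mu)$, and $\varphi$ extends to an automorphism of the group $\cH_2$.

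This automorphism matches, for $X$ and $Y$, the sets of differences $\beta=\lambda+\mu-\nu$ with $\clmn\ne0$ and $T(\beta)=0$. Every simple root is such a difference. Conversely, $T(\beta)=0$ means that the second component of $\beta$ is a combination of the $\ab_j$. For large $n$, $\beta^{[n]}$ is a sum of simple roots of $X_n$, and so $\beta$ is a sum of simple roots of $\cH_2$. These differences therefore generate the free monoid on the simple roots, and $\varphi$ maps simple roots to simple roots. It also preserves labels, since the label of $\lambda$ at $\alpha$ is the largest $k$ for which $2\lambda-k\alpha$ is dominant.

So $\varphi$ comes from an isomorphism $X_\infty\sqcup A_\infty\to Y_\infty\sqcup A_\infty$. As $X_\infty\not\cong A_\infty$, this maps $X_\infty$ to $Y_\infty$, and it is the identity on the ray $A_\infty$. It carries the far part of one string to that of the other, so it restricts to $X_n\cong Y_n$ for large $n$. \done

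\subsection{Proof of Theorem~\ref{single}}

Let $C$ be the Casimir eigenvalue for $\g$, and let $C'$ be that for $\g'$ composed with the bijection. Both satisfy \eqref{vafa} for $\g$. Steps~1 and~2 of Proposition~\ref{classify} apply without change to complex valued functions on the dominant integral weights of $\g$. As the diagram is connected, $C'-cC$ is invariant under translation by roots for some constant $c$. It is thus constant on the constituents of each tensor product.

Let $\lambda$ be regular dominant. By the PRV theorem for symmetrizable Kac-Moody algebras (see \cite{Li}), the dominant conjugate of $\lambda+w\lambda$ occurs in $L(\lambda)\otimes L(\lambda)$ for every $w$ in the Weyl group. These weights have infinitely many different norms, so the product has infinitely many constituents. By \eqref{drop}, $C-C(2\lambda)$ is real and unbounded below on them. Up to an additive constant, $C'$ is real on them and has a strict maximum. Hence $c>0$.

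The bijection therefore preserves the highest constituent of each product, so it is additive. The differences $\lambda+\mu-\nu$, with $L(\nu)$ occurring in $L(\lambda)\otimes L(\mu)$, generate the free monoid on the simple roots. As before, the bijection preserves simple roots and labels, and hence the Cartan matrix. \done

\end{document}
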